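\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\fe}{\mathrm e}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[A short proof of the non-relativistic limit for KG]{A short proof of the uniform-in-time non-relativistic limit for the cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lei and Wu proved that a solution of the two-dimensional defocusing cubic Klein-Gordon equation with $H^2$ data stays within $Cc^{-2}$ of its Schr\"odinger-wave approximation for all time, where $c$ is the speed of light. We give a short proof of this theorem under the same hypotheses. It consists of differentiating the profile equation once, adding an explicit third harmonic to the approximation, and applying one linear estimate. No frequency decomposition, multilinear multiplier theorem or fractional Leibniz rule is needed. The same tools recover their bound $c^{-2}+(c^{-2}t)^{\alpha/4}$ for Schr\"odinger profiles with $H^\alpha$ data, $2\le\alpha\le4$, in two and three dimensions. We also show that the rate $c^{-2}$ cannot be improved for any nonzero data.
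\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A real scalar field of mass $m$ with a repulsive cubic self-interaction obeys the Klein-Gordon equation
\[
\frac{\hbar^2}{2mc^2}\partial_{tt}u-\frac{\hbar^2}{2m}\Delta u+\frac{mc^2}{2}u=-u^3,\qquad u:\R\times\R^d\to\R .
\]
Here $\hbar$ is Planck's constant, $c$ is the speed of light, and $d=2$ or $3$. For large $c$ the field is a fast oscillation in time, modulated by a slowly varying profile. Lei and Wu \cite{LW} determined how accurate this description is over the whole time axis. The purpose of this paper is to give a much simpler proof of their main theorem.

\subsection{Set-up and the WKB ansatz}

In units where $\hbar=m=2$, and with $\e=c^{-1}$, the Cauchy problem reads
\begin{equation}\label{KG}
\e^2\partial_{tt}u^\e-\Delta u^\e+\e^{-2}u^\e=-(u^\e)^3,\qquad u^\e(0)=u_0,\quad \partial_tu^\e(0)=\e^{-2}u_1,
\end{equation}
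with $u_0,u_1$ real. Throughout the paper we write
\[
\theta=\frac{t}{\e^2},\qquad v_0=\frac{u_0-iu_1}{2},\qquad
L=\e^2\partial_{tt}-\Delta+\e^{-2},\qquad P=\e^2\partial_{tt}+2i\partial_t-\Delta,
\]
so that $L(\fe^{i\theta}f)=\fe^{i\theta}Pf$. For any complex function $v$, the ansatz $a=2\re(\fe^{i\theta}v)$ therefore satisfies
\begin{equation}\label{residual}
La+a^3=2\re\big(\fe^{i\theta}(Pv+3|v|^2v)\big)+2\re\big(\fe^{3i\theta}v^3\big).
\end{equation}
The first harmonic on the right vanishes for the \emph{Schr\"odinger-wave profile}, defined by
\begin{equation}\label{SW}
Pv^\e=-3|v^\e|^2v^\e,\qquad v^\e(0)=v_0,\quad \partial_tv^\e(0)=v_1,
\end{equation}
where $v_1$ may be chosen freely. Dropping $\e^2\partial_{tt}$ gives the \emph{Schr\"odinger profile}:
\begin{equation}\label{NLS}
2i\partial_tv-\Delta v=-3|v|^2v,\qquad v(0)=v_0 .
\end{equation}

\subsection{Main results}

We begin with the Schr\"odinger-wave profile. The computations of Bao and Zhao \cite{BZ} indicated an error of order $\e^2$ that does not grow in time. This was proved in \cite[Theorem 1.1]{LW}, which is the following statement.

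\begin{thm}[Lei--Wu]\label{thm:main}
Let $d=2$, $u_0,u_1\in H^2(\R^2)$ and $v_1\in L^2(\R^2)$. For every $\e>0$, the solutions of \eqref{KG} and \eqref{SW} satisfy
\[
\sup_{t\in\R}\big\|u^\e(t)-\fe^{it/\e^2}v^\e(t)-\fe^{-it/\e^2}\overline{v^\e}(t)\big\|_{L^2_x}\le C\e^2,
\]
where $C$ depends only on $\|(u_0,u_1)\|_{H^2\times H^2}$ and $\|v_1\|_{L^2}$.
\end{thm}

The proof in \cite{LW} is the only earlier one that we know. Among later works, Shen, Wang and Zheng \cite{SWZ} constructed expansions of higher order. Lu and Zheng \cite{LZ} obtained a uniform bound for the Klein-Gordon-Schr\"odinger system in dimensions $d\ge4$, where the profile equations are linear. Like \cite{LW}, they split frequencies and integrate by parts in Duhamel's formula.

\begin{remark}
Beyond standard well-posedness, our proof of Theorem \ref{thm:main} quotes two results. These are the Strichartz estimate and the $L^4_{tx}$ bound of Killip, Stovall and Visan \cite{KSV}. Both are also quoted in \cite{LW}, and neither concerns a rate of convergence. In \cite{LW} the $L^4_{tx}$ bound is applied to a complex-valued solution. We need it only for real-valued solutions, which is the case stated in \cite{KSV}.
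\end{remark}

In \cite[Theorem 1.4]{LW} the rate $\e^2$ is shown to be optimal by constructing special small, oscillating data. In fact any nonzero data will do.

\begin{thm}\label{thm:sharp}
Let $d=2,3$. Fix $(u_0,u_1)\in H^1\times H^1$ with $(u_0,u_1)\ne(0,0)$, and fix $v_1\in L^2$. Then the solutions of \eqref{KG} and \eqref{SW} satisfy
\[
\liminf_{\e\to0}\ \e^{-2}\sup_{0\le t\le\e^2}\big\|u^\e(t)-2\re\big(\fe^{it/\e^2}v^\e(t)\big)\big\|_{L^2_x}>0 .
\]
\end{thm}

We turn to the Schr\"odinger profile. Convergence on bounded time intervals in the energy space goes back to Machihara, Nakanishi and Ozawa \cite{MNO} and Masmoudi and Nakanishi \cite{MN}. Rates on long intervals, for more regular data, were obtained by Bao, Lu and Zhang \cite{BLZ} for $d=3$ and by Lu and Huang \cite{LH} for $d=2$. The estimate valid for all time is \cite[Theorem 1.5]{LW}, and our method gives it with little extra work.

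\begin{thm}[Lei--Wu]\label{thm:nls}
Let $d=2,3$, $2\le\alpha\le4$ and $u_0,u_1\in H^\alpha(\R^d)$. For all $\e>0$ and $t\ge0$, the solutions of \eqref{KG} and \eqref{NLS} satisfy
\[
\big\|u^\e(t)-\fe^{it/\e^2}v(t)-\fe^{-it/\e^2}\bar v(t)\big\|_{L^2_x}\le C\big(\e^2+(\e^2t)^{\alpha/4}\big),
\]
where $C$ depends only on $\|(u_0,u_1)\|_{H^\alpha\times H^\alpha}$.
\end{thm}

Theorems 1.6 and 1.8 of \cite{LW}, which compare the two profile equations with each other, are neither used nor reproved here.

\subsection{Key ingredients of the proofs}

There are three.

\medskip
$\bullet$ \emph{Differentiating the profile equation.}
The main difficulty is to bound $\partial_tv^\e$ uniformly in $\e$, since the energy gives only $O(\e^{-1})$. In \cite[Section 3]{LW} this is done by splitting the solution into two half-waves, estimating their low and high frequencies separately, and performing a trilinear normal form transformation. We replace all of this by the following statement.

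\begin{prop}\label{prop:key}
Let $d=2$, $0<\e\le1$, and let $I\ni0$ be a compact interval. Let $w$ solve \eqref{SW} with $v_1=0$, and suppose that $\|v_0\|_{H^2}+\|w\|_{L^4(I\times\R^2)}\le A$. Then $w$, $\nabla w$ and $\partial_tw$ are bounded in $(L^\infty_tL^2_x\cap L^4_{tx})(I\times\R^2)$ by a constant depending only on $A$.
\end{prop}

Its proof takes a few lines. The function $\partial_tw$ solves the linearized equation. Its initial velocity $\partial_{tt}w(0)$ has size $\e^{-2}$, but the linear estimate weights initial velocities by $\e^2$. Differentiating in time to exploit $H^2$ data is a familiar device for Schr\"odinger equations, see Kato \cite{Kato}. A general $v_1\in L^2$ is then a perturbation of size $\e^2$. The choice $v_1=0$ also appears in \cite[Section 6]{LW} and in the numerical scheme of Bao and Liu \cite{BL}, and \cite{LZ} likewise treats it before the general case.

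\medskip
$\bullet$ \emph{An explicit corrector.}
We cancel the third harmonic in \eqref{residual} by adding $\frac{\e^2}{4}\re(\fe^{3i\theta}v^3)$ to the ansatz. This corrector is classical; see Kirrmann, Schneider and Mielke \cite{KSM}, and \cite{FS} for the non-relativistic limit. The point here is that it costs no regularity. The second derivatives it produces occur only in the combination $Pv$, which the profile equation eliminates. This replaces the second normal form and the frequency splitting of \cite[Section 4]{LW}.

\medskip
$\bullet$ \emph{Two real solutions control the complex profile.}
If $w$ is a profile, then so is $iw$. The two corresponding real Klein-Gordon solutions approximate $2\re(\fe^{i\theta}w)$ and $-2\im(\fe^{i\theta}w)$. A continuity argument transfers their $L^4_{tx}$ bounds to $w$, which verifies the hypothesis of Proposition \ref{prop:key}.

\medskip
From \cite{LW} we keep the reading of \eqref{SW} as a complex Klein-Gordon equation, the rescaling that makes \cite{KSV} applicable, and the truncation of the data used for Theorem \ref{thm:nls}.

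\subsection{Organization of the paper}

Section \ref{sec:pre} contains the notation, the linear estimate and the quoted results. Proposition \ref{prop:key} is proved in Section \ref{sec:key}. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:SW}, and Theorem \ref{thm:nls} in Section \ref{sec:NLS}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

Unless stated otherwise, spacetime norms are taken over $I\times\R^d$, where $I$ is a compact interval containing $0$. Constants never depend on $\e$ or $I$. We set
\[
(p,q)=(4,4)\quad\text{if }d=2,\qquad (p,q)=(\tfrac{10}{3},10)\quad\text{if }d=3 .
\]
In both cases
\begin{equation}\label{exponents}
\frac1{p'}=\frac1p+\frac2{d+2},\qquad \frac2{d+2}=\frac1p+\frac1q,\qquad p\le d+2\le q\le3p .
\end{equation}
For Theorem \ref{thm:main} one simply has $p=q=d+2=4$ and $p'=\frac43$. We use the norms
\[
\|f\|_X=\|f\|_{L^\infty_tL^2_x}+\|f\|_{L^p_{tx}},\quad
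\|f\|_{X^1}=\|f\|_X+\|\nabla f\|_X,\quad
\|f\|_Y=\|f\|_{X^1}+\|\partial_tf\|_X,
\]
and we measure initial data by
\[
[f]=\|f(0)\|_{L^2}+\e\|\nabla f(0)\|_{L^2}+\e^2\|\partial_tf(0)\|_{L^2}.
\]

\subsection{Useful lemmas}

We recall the Strichartz estimates \cite{Str,KT}; for $d=2$ see also \cite[Section 2.1]{KSV}. If $(\partial_{tt}-\Delta+1)f=F_1+F_2$ on an interval containing $t_0$, then on that interval
\begin{equation}\label{strichartz}
\|f\|_{L^p_{tx}}+\sup_t m(t)\le C_0\big(m(t_0)+\|F_1\|_{L^{p'}_{tx}}+\|F_2\|_{L^1_tL^2_x}\big),
\end{equation}
where $m(t)=\|(f,\partial_tf)(t)\|_{H^{1/2}\times H^{-1/2}}$. The same holds for $(2i\partial_t-\Delta)f=F_1+F_2$ with $m(t)=\|f(t)\|_{L^2}$. We use them only through the following standard consequence.

\begin{lem}[Linear estimate]\label{lem:linear}
Let $D=L$ or $D=P$. Suppose that $f\in C(I;H^1)\cap C^1(I;L^2)$ satisfies
\[
|Df|\le V^2|f|+F_1+F_2
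\]
with $V,F_1,F_2\ge0$ and $\|V\|_{L^{d+2}_{tx}}\le A$. Then
\[
\|f\|_X\le C(A)\big([f]+\|F_1\|_{L^{p'}_{tx}}+\|F_2\|_{L^1_tL^2_x}\big).
\]
The same holds for $D=2i\partial_t-\Delta$, with $\|f(0)\|_{L^2}$ in place of $[f]$.
\end{lem}

\begin{proof}
Since $|L(\fe^{i\theta}f)|=|Pf|$ and $[\fe^{i\theta}f]\le2[f]$, the case $D=P$ follows from the case $D=L$. For $D=L$, replace $(f,V,F_j)$ by $(\e^{d/2}f,\e V,\e^{2+d/2}F_j)$ evaluated at $(\e^2t,\e x)$. This preserves all the norms in the statement and reduces matters to $\e=1$.

Split $I\cap[0,\infty)$ into at most $C(A)$ consecutive intervals $J_k=[t_k,t_{k+1}]$, with $t_0=0$, on each of which $C_0\|V\|_{L^{d+2}_{tx}}^2\le\frac12$. On $J_k$, H\"older's inequality gives $C_0\|V^2f\|_{L^{p'}_{tx}}\le\frac12\|f\|_{L^p_{tx}}$, and the last norm is finite because $H^1\subset L^p$. This term can therefore be absorbed in \eqref{strichartz}, so that
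\[
\|f\|_{X(J_k)}+m(t_{k+1})\lesssim m(t_k)+\|F_1\|_{L^{p'}_{tx}}+\|F_2\|_{L^1_tL^2_x}.
\]
Iterate in $k$, starting from $m(0)\lesssim[f]$. Negative times and the Schr\"odinger operator are treated in the same way.
\end{proof}

\begin{lem}[Products]\label{lem:prod}
For $p\le r\le3p$ we have
\[
\|f\|_{L^r_{tx}}\lesssim\|f\|_{X^1},\qquad
\|f^3\|_X\lesssim\|f\|_{X^1}^3,\qquad
\|fgh\|_{L^{p'}_{tx}}\lesssim\|f\|_{X^1}\|g\|_X\|h\|_X .
\]
\end{lem}

\begin{proof}
Let $\frac1s=\frac1{3p}+\frac13$. H\"older's inequality gives $X\subset L^{3p}_tL^s_x$. Since $d\le3$, we have the Sobolev embeddings $W^{1,s}\subset L^{3p}$ and $H^1\subset L^6$. Hence $X^1\subset L^p_{tx}\cap L^{3p}_{tx}\cap L^\infty_tL^6_x$, which proves the first two bounds. The third follows from the first, because $\frac1{p'}=\frac1q+\frac2p$.
\end{proof}

\subsection{Some known results}

Both $u^\e$ and $\fe^{i\theta}v^\e$ solve $Lf=-\lambda|f|^2f$, with $\lambda=1$ and $\lambda=3$ respectively. The nonlinearity is locally Lipschitz from $H^1$ to $L^2$, and the energy
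\[
E(f)=\int\Big(\e^4|\partial_tf|^2+\e^2|\nabla f|^2+|f|^2+\frac\lambda2\e^2|f|^4\Big)dx
\]
is conserved. So data in $H^1\times L^2$ give unique global solutions in $C_tH^1\cap C^1_tL^2$, and
\begin{equation}\label{energy}
\|u^\e(t)\|_{L^2}+\|v^\e(t)\|_{L^2}+\e\|u^\e(t)\|_{L^4}^2\le C\big(\|v_0\|_{H^1},\|v_1\|_{L^2}\big)(1+\e^2).
\end{equation}
Since $\||f|^2f\|_{H^1}\lesssim\|f\|_{H^1}^2\|f\|_{H^2}$, data in $H^2\times H^1$ give solutions in
\[
\mathcal C=C_tH^2\cap C^1_tH^1\cap C^2_tL^2 .
\]
Equation \eqref{NLS} is likewise globally well posed in $H^k$ for each integer $k\ge1$, and it conserves the $L^2$ norm.

The next result is the theorem of Killip, Stovall and Visan \cite{KSV}, which rests on the work of Dodson \cite{Dod}.

\begin{lem}[Spacetime bound for Klein-Gordon]\label{lem:KSV}
Let $d=2$. For each $E_0$ there is $K(E_0)<\infty$ such that every real solution of $Lu=-u^3$ with $E(u)\le E_0$ satisfies $\|u\|_{L^4(\R\times\R^2)}\le K(E_0)$.
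\end{lem}

In \cite{KSV} this is stated for $\e=1$. The map $u\mapsto\e u(\e^2t,\e x)$ reduces any $\e$ to that case and preserves both the energy and the $L^4_{tx}$ norm.

The last result is needed only for Theorem \ref{thm:nls}. For $d=2$ it is due to Dodson \cite{Dod}. For $d=3$ it is the quantitative form of the scattering theorem of Ginibre and Velo \cite{GV}; see \cite[Section 5.3]{TVZ}.

\begin{lem}[Spacetime bound for NLS]\label{lem:NLS}
Let $d=2,3$ and $\|v_0\|_{H^1}\le M$. Then the solution of \eqref{NLS} satisfies $\|v\|_{L^{d+2}(\R\times\R^d)}\le C(M)$.
\end{lem}

\section{Proof of Proposition \ref{prop:key}}\label{sec:key}

Since $v_0\in H^2$ and $v_1=0$, we have $w\in\mathcal C$. By \eqref{SW} and its first derivatives, each $f\in\{w,\partial_1w,\partial_2w,\partial_tw\}$ satisfies
\[
|Pf|\le9|w|^2|f| .
\]
Clearly $[w]+[\partial_1w]+[\partial_2w]\lesssim A$. As $\partial_tw(0)=0$, the equation at $t=0$ gives
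\[
[\partial_tw]=\|\e^2\partial_{tt}w(0)\|_{L^2}=\big\|\Delta v_0-3|v_0|^2v_0\big\|_{L^2}\lesssim A+A^3 .
\]
Lemma \ref{lem:linear} with $V=3|w|$ now yields $\|w\|_Y\le C(A)$. \qed

\section{Schr\"odinger-wave profile and the uniform-in-time limit}\label{sec:SW}

\subsection{The remainder estimate}

The following estimate serves for both profiles. In the proof of Theorem \ref{thm:main}, both $h$ and $[u-a]$ vanish.

\begin{prop}\label{prop:rem}
Let $d=2,3$ and $0<\e\le1$. Let $u$ be a real solution of $Lu=-u^3$ with finite energy, let $w\in\mathcal C$, and put
\[
a=2\re(\fe^{i\theta}w),\qquad h=Pw+3|w|^2w .
\]
If $\|u\|_{L^{d+2}_{tx}}+\|w\|_Y+\|w(0)\|_{H^2}\le A$, then
\[
\|u-a\|_X\le C(A)\Big(\e^2+[u-a]+\big\|(1+|w|^2)h\big\|_{L^1_tL^2_x}\Big).
\]
\end{prop}

\begin{proof}
Set $b=\frac{\e^2}{4}\re(\fe^{3i\theta}w^3)$ and $\rho=u-a-b$. The product rule gives
\begin{align*}
\fe^{-3i\theta}L(\fe^{3i\theta}w^3)&=(-8\e^{-2}+P+4i\partial_t)(w^3)\\
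&=-8\e^{-2}w^3+3w^2h+G,
\end{align*}
where
\[
G=12iw^2\partial_tw-9|w|^2w^3+6w\big(\e^2(\partial_tw)^2-\nabla w\cdot\nabla w\big).
\]
The term $-8\e^{-2}w^3$ contributes $-2\re(\fe^{3i\theta}w^3)$ to $Lb$, which cancels the third harmonic in \eqref{residual}. Thus
\[
L\rho=a^3-u^3-2\re(\fe^{i\theta}h)-\frac{\e^2}{4}\re\big(\fe^{3i\theta}(3w^2h+G)\big).
\]
With $V=|u|+|a|$ we have $|a^3-u^3|\le V^2|u-a|$, and hence
\begin{equation}\label{Lrho}
|L\rho|\le V^2|\rho|+\big(V^2|b|+\e^2|G|\big)+2(1+|w|^2)|h| .
\end{equation}

We now apply Lemma \ref{lem:prod}, with constants depending on $A$. It gives $\|V\|_{L^{d+2}_{tx}}\lesssim1$ and $\|w^3\|_X\lesssim1$. So $\|b\|_X\lesssim\e^2$, and $\|V^2b\|_{L^{p'}_{tx}}\lesssim\e^2$ by \eqref{exponents}. Each term of $G$ is $w$ times two factors bounded in $X$, the quintic term being $w\cdot\bar w\cdot w^3$. So $\|G\|_{L^{p'}_{tx}}\lesssim1$. Finally, $H^2\subset L^\infty$ gives
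\[
[b]\lesssim\e^2\|w(0)\|_{L^\infty}^2\big(\|w(0)\|_{H^1}+\|\partial_tw(0)\|_{L^2}\big)\lesssim\e^2 .
\]
Lemma \ref{lem:linear} applied to \eqref{Lrho} gives the asserted bound for $\rho$, and therefore for $u-a=\rho+b$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Write $u=u^\e$ and $v=v^\e$, and let $\|v_0\|_{H^2}+\|v_1\|_{L^2}\le M$. Let $w$ solve \eqref{SW} with data $(v_0,0)$. Let $\tilde u$ solve \eqref{KG} with $(u_0,u_1)$ replaced by $(u_1,-u_0)$. Then $u$ has the same Cauchy data as $2\re(\fe^{i\theta}w)$, and $\tilde u$ has the same Cauchy data as $2\re(\fe^{i\theta}iw)=-2\im(\fe^{i\theta}w)$. For $\e\le1$, Lemma \ref{lem:KSV} bounds both $u$ and $\tilde u$ in $L^4(\R\times\R^2)$ by some $K=K(M)$.

Let $\e\le1$ and $I=[-T,T]$, and suppose that
\begin{equation}\label{boot}
\Phi(T):=\|v\|_{L^4(I\times\R^2)}+\|w\|_{L^4(I\times\R^2)}\le2K+2 .
\end{equation}
Proposition \ref{prop:key} gives $\|w\|_Y\le C(M)$. So Proposition \ref{prop:rem} applies to the pairs $(u,w)$ and $(\tilde u,iw)$, with $h=0$ and no initial error. Moreover, Lemma \ref{lem:linear} applies to $v-w$, because
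\[
|P(v-w)|\le9(|v|+|w|)^2|v-w|,\qquad [v-w]=\e^2\|v_1\|_{L^2}.
\]
These three estimates give, for some $C_1=C_1(M)$,
\begin{equation}\label{close}
\|u-i\tilde u-2\fe^{i\theta}w\|_X+\|v-w\|_X\le C_1\e^2 .
\end{equation}
In particular,
\[
\Phi(T)\le2\|w\|_{L^4_{tx}}+\|v-w\|_{L^4_{tx}}\le2K+C_1\e^2 .
\]

If $\e\le\e_0:=\min\{1,C_1^{-1/2}\}$, we have shown that \eqref{boot} implies $\Phi(T)\le2K+1$. Since $\Phi$ is continuous and $\Phi(0)=0$, both \eqref{boot} and \eqref{close} hold for every $T$. Taking real parts in \eqref{close}, we conclude that
\[
\sup_{t\in\R}\|u-2\re(\fe^{i\theta}v)\|_{L^2_x}\le2C_1\e^2 .
\]
If $\e>\e_0$, the theorem follows from \eqref{energy}, since $1+\e^2\le(1+\e_0^{-2})\e^2$. \qed

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $a=2\re(\fe^{i\theta}v^\e)$, and put $R(\tau)=\e^{-2}(u^\e-a)(\e^2\tau)$ for $0\le\tau\le1$. Suppose that $R\to0$ in $L^\infty_\tau L^2_x$ along a sequence $\e\to0$. By \eqref{residual},
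\begin{equation}\label{fast}
\partial_{\tau\tau}R-\e^2\Delta R+R=\big(a^3-(u^\e)^3\big)(\e^2\tau)-2\re\big(\fe^{3i\tau}v^\e(\e^2\tau)^3\big),
\end{equation}
and the left side tends to zero in the sense of distributions.

Equation \eqref{SW} conserves $\int(\e^2|\partial_tv^\e|^2+|\nabla v^\e|^2+\frac32|v^\e|^4)\,dx$. Hence $\|\partial_tv^\e\|_{L^2_x}\lesssim\e^{-1}$ and $\|v^\e\|_{L^4_x}\lesssim1$. It follows that $v^\e(\e^2\tau)\to v_0$ in $L^2$, and so in $L^3$, uniformly in $\tau$. By \eqref{energy} we also have, for $0\le t\le\e^2$,
\[
\|a^3-(u^\e)^3\|_{L^1_x}\lesssim\|u^\e-a\|_{L^2_x}\big(\|u^\e\|_{L^4_x}^2+\|a\|_{L^4_x}^2\big)=o(\e).
\]
In the limit, \eqref{fast} becomes $\re(\fe^{3i\tau}v_0^3)=0$ on $(0,1)\times\R^d$. This forces $v_0=0$, a contradiction.
\end{proof}

\section{Schr\"odinger profile and the growth-in-time limit}\label{sec:NLS}

In this section $v$ solves \eqref{NLS} with $\|v_0\|_{H^\alpha}\le M$, and all constants may depend on $M$. Following \cite{LW}, we truncate the data. For $N\ge1$, let $w$ be the solution of the equation in \eqref{NLS} with datum $w_0$, where $\widehat{w_0}=\mathbf 1_{\{|\xi|\le N\}}\widehat{v_0}$. Then $w$ is smooth in time with values in every $H^k$.

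\begin{lem}\label{lem:trunc}
We have
\[
\|w\|_Y+\|w\|_{L^\infty_{tx}}\lesssim1,\qquad \|v-w\|_X\lesssim N^{-\alpha},\qquad \|\partial_{tt}w\|_X\lesssim N^{4-\alpha}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:NLS}, both $v$ and $w$ are bounded in $L^{d+2}_{tx}$. Apply Lemma \ref{lem:linear} with $D=2i\partial_t-\Delta$ and $V=3(|v|+|w|)$ to $w$, $\partial_jw$, $\partial_tw$ and $v-w$. This gives $\|w\|_Y\lesssim1$ and $\|v-w\|_X\lesssim\|v_0-w_0\|_{L^2}\lesssim N^{-\alpha}$. Then $\Delta w=2i\partial_tw+3|w|^2w$ is bounded in $L^\infty_tL^2_x$, so $w$ is bounded in $L^\infty_tH^2_x\subset L^\infty_{tx}$.

Differentiating the equation twice in time, we get
\[
|D\partial_{tt}w|\le9|w|^2|\partial_{tt}w|+18|w||\partial_tw|^2 .
\]
The last term is bounded in $L^{p'}_{tx}$ by Lemma \ref{lem:prod}. Since $H^2$ is an algebra, the equation also gives
\[
\|\partial_{tt}w(0)\|_{L^2}\lesssim\|\partial_tw(0)\|_{H^2}\lesssim\|w_0\|_{H^4}+\|w_0\|_{H^2}^3\lesssim N^{4-\alpha}.
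\]
One more application of Lemma \ref{lem:linear} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nls}]
Write $u=u^\e$. We fix $T\ge0$ and bound the error on $[0,T]$ by a multiple of $\delta=\e^2+(\e^2T)^{\alpha/4}$. By \eqref{energy} and conservation of $\|v\|_{L^2}$, the error is always $O(1+\e^2)$. So we may assume that $\delta$ is small in terms of $M$, and in particular that $\e\le1$. We may also assume $T\ge\e^2$, since raising $T$ to $\e^2$ at most doubles $\delta$. Choose
\[
N=(\e^2T)^{-1/4}\in[1,\e^{-1}],\qquad\text{so that}\qquad\delta=\e^2+N^{-\alpha},
\]
and let $a=2\re(\fe^{i\theta}w)$. In Proposition \ref{prop:rem} we now have $h=\e^2\partial_{tt}w$. By Lemma \ref{lem:trunc}, on $[0,T]$,
\begin{gather*}
\|(1+|w|^2)h\|_{L^1_tL^2_x}\lesssim\e^2TN^{4-\alpha}=N^{-\alpha},\\
[u-a]\lesssim\|v_0-w_0\|_{L^2}+\e\|\nabla(v_0-w_0)\|_{L^2}+\e^2\|\partial_tw(0)\|_{L^2}\lesssim\delta .
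\end{gather*}

Let $K=K(M)$ bound $\|a\|_{L^{d+2}(\R\times\R^d)}$. Suppose that $\|u\|_{L^{d+2}_{tx}}\le K+2$ on $I=[0,T']$, where $T'\le T$. Then Proposition \ref{prop:rem} gives
\begin{equation}\label{close2}
\|u-a\|_X\lesssim\delta .
\end{equation}
Each $f\in\{u,\partial_1u,\dots,\partial_du\}$ satisfies $|Lf|\le3u^2|f|$ and $[f]\lesssim1$, so $\|u\|_{X^1}\lesssim1$ by Lemma \ref{lem:linear}. By \eqref{exponents} and Lemma \ref{lem:prod},
\[
\|u-a\|_{L^{d+2}_{tx}}^2\le\|u-a\|_{L^p_{tx}}\|u-a\|_{L^q_{tx}}\lesssim\delta\big(\|u\|_{X^1}+\|w\|_{X^1}\big)\lesssim\delta .
\]
For small $\delta$ this improves the assumption to $\|u\|_{L^{d+2}_{tx}}\le K+1$. By continuity in $T'$, estimate \eqref{close2} holds on all of $[0,T]$. Hence, on $[0,T]$,
\[
\|u-2\re(\fe^{i\theta}v)\|_{L^\infty_tL^2_x}\le\|u-a\|_X+2\|v-w\|_X\lesssim\delta .\qedhere
\]
\end{proof}

\end{document}
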